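\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ov}{\overline}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent\textsf{#1}}

\title{Computing Bend-Minimum Orthogonal Drawings of\\ Plane Graphs of Small Treewidth in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{plane 4-graph} is a planar graph of maximum degree at most four with a fixed embedding. An \emph{orthogonal drawing} of it realizes this embedding with edges that are chains of axis-parallel segments. It is an old question whether the number of bends of such a drawing can be minimized in linear time. Didimo, Kaufmann, Liotta, and Ortali showed that it can for two-terminal series-parallel graphs, and asked about the remaining graphs of treewidth two. We give a deterministic $O(kn)$-time algorithm for every $n$-vertex plane 4-graph of treewidth $k$. We also give a deterministic $O(n)$-time algorithm for treewidth $O((\log n)^{1/7})$. Neither algorithm needs a connectivity assumption or a given decomposition. Both work on the dual of the bend-minimization problem. In this dual, a part of the graph that lies in a disc and is left by $b$ edges can be replaced by a grid with $b^2$ weights, and such grids can be merged in cubic time.
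\end{abstract}

\section{Introduction}

In a \emph{planar orthogonal drawing} the vertices are distinct points, the edges are chains of axis-parallel segments, and no two edges cross~\cite{DETT}. The corners of the chains are the \emph{bends}. The graphs that have such a drawing are the planar graphs of maximum degree at most four, or \emph{planar 4-graphs}. If the embedding may be chosen freely, minimizing the number of bends is NP-hard~\cite{GT01}. In that setting the problem is polynomial for every fixed treewidth~\cite{DLM}, and faster tests for drawings without bends exist for treewidth two~\cite{DKLO2,Ort}.

This paper concerns \emph{plane} 4-graphs, whose embedding is given and must be kept. Tamassia~\cite{Tam} reduced this case to a planar min-cost flow problem, which Cornelsen and Karrenbauer~\cite{CK} solved in $O(n^{1.5})$ time. Recent flow algorithms lower the bound to $n\log^{O(1)}n$ expected time~\cite{Dong} and to $n^{1+o(1)}$ deterministic time~\cite{Brand}. The flow algorithm of Dong and Ye~\cite{DY} for graphs of small treewidth is also randomized and has polylogarithmic overhead. None of these bounds is linear, even for constant treewidth.

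Linear time is known for maximum degree three~\cite{RN} and, by the work of Didimo, Kaufmann, Liotta, and Ortali~\cite{DKLO}, for two-terminal series-parallel 4-graphs. The latter paper ends by asking for linear time on partial 2-trees (its Problem~1) and on triconnected graphs (its Problem~2). We know of no later answer to either question.

\head{Contribution.} We prove that a bend-minimum orthogonal drawing of an $n$-vertex plane 4-graph of treewidth $k$ can be computed deterministically
\begin{itemize}
\item in $O(kn)$ time, for every $k$ (Theorem~\ref{th:kn}); and
\item in $O(n)$ time, if $k=O((\log n)^{1/7})$ (Theorem~\ref{th:linear}).
\end{itemize}
The case $k=2$ contains the main theorem of~\cite{DKLO} and solves its Problem~1. Its Problem~2 is solved for all graphs of treewidth $O((\log n)^{1/7})$. Since planar graphs have treewidth $O(\sqrt n)$, the first bound also contains that of~\cite{CK}. For large $k$ the algorithms of~\cite{Dong,Brand} remain faster, and linear time for all plane 4-graphs remains open.

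The algorithm of~\cite{DKLO} describes the optimal shapes of a component by an interval of spirality values, which relies on the component having two poles. With more attachments, a shape is a vector whose entries can be as large as $\Theta(n)$. We avoid shapes until the last phase, by means of three ingredients.

The first is duality. The dual of Tamassia's problem asks for a circulation in the graph itself, with values in $\{-1,0,1\}$ and with a cost at each vertex. A subgraph left by $b$ edges is thus described by a table with at most $3^b$ entries. That dual potentials vary little along a short separator is also behind~\cite{CK}, and planar duality is combined with linear programming duality in~\cite{MN,KN}.

The second ingredient removes the exponential. If the subgraph lies in a disc, we replace it by a $b\times b$ grid with the same table, in the spirit of the mimicking networks of Hagerup et al.~\cite{HKNR}. The algebra comes from total positivity. Our rewriting rules are $(\min,+)$ forms of the relations among elementary matrices~\cite{Lus,BFZ,FZ}, and it is known that weighted grids parametrize the functions defined by disjoint paths in planar networks~\cite{Pos,SW,DKK}. What we add is that bend minimization fits this form, together with a cubic-time merge that keeps all numbers small. We prove all the facts about grids that we use.

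The third ingredient is a decomposition into discs for which the cubes of the boundary sizes add up to $O(kn)$. It combines approximate tree decompositions~\cite{KT,GuT} with nested dissection~\cite{LRT}, and it uses a variant of the bond carvings of Seymour and Thomas~\cite{ST}. To remove the factor $k$, we handle small subgraphs by table lookup, after shortening their weights by the method of Frank and Tardos~\cite{FT}.

\smallskip
Section~\ref{se:preli} fixes notation. Section~\ref{se:dual} characterizes optimal drawings through circulations, and Section~\ref{se:grids} develops the grids. Section~\ref{se:overview} outlines the algorithm, whose phases are detailed in Sections~\ref{se:hier} and~\ref{se:tables}. The two main theorems are proved in Section~\ref{se:main}. Section~\ref{se:open} lists open problems.

\section{Preliminaries}\label{se:preli}

We follow the terminology of~\cite{DETT}. Throughout, $G=(V,E)$ is an $n$-vertex plane 4-graph, possibly with parallel edges. We assume that $G$ is connected and $n\ge2$, since components can be drawn separately and then scaled and nested. For $S\subseteq V$, the set $\delta(S)$ consists of the edges \emph{leaving} $S$, that is, with exactly one end in $S$. The model of computation is a RAM with words of $\Theta(\log n)$ bits.

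\head{Labelings.} Each edge gives two opposite \emph{darts} $d$ and $\ov d$. A dart is \emph{at} its tail. Let $d^+$ be the next dart clockwise at the same vertex. Let $f(d)$ be the face to the right of $d$, so that $f(d)=f(\ov{d^+})$, and let $|f|$ be the number of darts with $f(d)=f$. We orient the edges arbitrarily and identify each edge with its forward dart.

Angles are measured in units of $90^\circ$. A \emph{labeling} gives each dart $d$ two real numbers: the clockwise angle $a_d$ from $d$ to $d^+$, and the net right turn $\beta_d=-\beta_{\ov d}$ along $d$. They must satisfy
\[
\textsf{(H1)}\quad \sum_{d\text{ at }v}a_d=4 \qquad\text{and}\qquad
\textsf{(H2)}\quad \sum_{d:\,f(d)=f}(2-a_d+\beta_d)=\rho_f
\]
for all vertices $v$ and faces $f$, where $\rho_f=-4$ for the external face and $\rho_f=4$ otherwise. A labeling is \emph{valid} if it is integral and all $a_d\ge1$. By Tamassia's theorem~\cite{Tam}, the valid labelings are the orthogonal representations of $G$ in which no edge bends both ways. Those that minimize $\sum_e|\beta_e|$ are the \emph{bend-minimum} representations, and a bend-minimum drawing is obtained from one in linear time.

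To \emph{rotate} a labeling by a vector $\theta$ indexed by the darts means to replace $a_d$ by $a_d+\theta_{d^+}-\theta_d$ and $\beta_d$ by $\beta_d+\theta_{\ov d}-\theta_d$.

\begin{lemma}\label{le:rotate}
A rotation of a labeling is a labeling. Any two integral labelings differ by a rotation with integral $\theta$.
\end{lemma}
\begin{proof}
The changes cancel in \textsf{(H1)} because $d\mapsto d^+$ permutes the darts at a vertex. They cancel in \textsf{(H2)} because $d\mapsto\ov{d^+}$ permutes the darts of a face.

For the second claim, replace each vertex of $G$ by a small cycle. This gives a connected plane graph with one node per dart and with edges $dd^+$ and $d\ov d$. Give the arc from $d$ to $d^+$ the difference of the two values of $a_d$, and the arc from $d$ to $\ov d$ the difference of the two values of $\beta_d$. Reverse arcs get opposite values. By \textsf{(H1)} and \textsf{(H2)} these integers sum to zero around every face, hence around every cycle. They are therefore differences of integral node potentials $\theta$.
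\end{proof}

\begin{lemma}\label{le:reference}
In $O(n)$ time one can compute a valid labeling $(a^0,\beta^0)$ with all $|\beta^0_d|\le8$, and a clockwise numbering $d_1,\dots,d_g$ of the darts at each vertex of degree $g$, such that $a^0_{d_j}=1$ for $j<g$.
\end{lemma}
\begin{proof}
Subdivide each edge once and compute a straight-line grid drawing with the given embedding in linear time~\cite{Sch}. Its angles form a real labeling $(a^*,\beta^*)$ with $|\beta^*_d|<2$. Let $\varphi_d\in[0,4)$ be the direction in which $d$ starts, measured clockwise from north. Number the darts at each vertex by increasing $\varphi$, and rotate by $\theta_{d_j}=j-\varphi_{d_j}$.

The angles at the vertex become $1,\dots,1,5-g$. The new value $\beta^0_d$ is an integer because $\varphi_{\ov d}\equiv\varphi_d+\beta^*_d+2\pmod 4$, and $|\beta^0_d|<2+4+3$. It is determined by $O(1)$ comparisons of directions, so no real arithmetic is needed.
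\end{proof}

This \emph{reference labeling} and this numbering are fixed from now on.

\head{Hierarchies.} A \emph{hierarchy} is a rooted tree $T$ with a nonempty set $S_\nu\subseteq V$ for each node $\nu$. The root has the set $V$, and the sets of the children of a node partition its set. The sets of the leaves are the \emph{groups}, and only these are stored explicitly. The hierarchy is \emph{complete} if all groups are singletons.

For an internal node $\nu$, let $E_\nu$ be the union of $\delta(S_\mu)$ over its children $\mu$. The \emph{load} of $\nu$ is $\ell_\nu=1+|E_\nu|$, and the \emph{cost} of $T$ is $\Phi(T)=\sum_\nu\ell_\nu^3$, summed over internal nodes. Since $G$ is connected, $\nu$ has $O(\ell_\nu)$ children. All sets $\delta(S_\nu)$ and $E_\nu$ can be listed in $O(n+\sum_\nu\ell_\nu)$ time, by walking from the two ends of each edge up to their lowest common ancestor.

A set $S$ is a \emph{disc} if $G[S]$ is connected and $G-S$ is connected or empty. A \emph{disc hierarchy} is a complete hierarchy in which the set of every internal node is a disc.

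\head{Known Algorithms.} A \emph{branch decomposition} of a graph is a tree of maximum degree three whose leaves are the edges of the graph. Each link of the tree splits the edges into two classes. The vertices incident to both classes form the \emph{middle set} of the link, and the \emph{width} is the largest size of a middle set. A tree decomposition of width $O(k)$ is easily turned into a branch decomposition of width $O(k)$~\cite{RS}. We use the following deterministic algorithms for an $N$-vertex planar graph.
\begin{itemize}
\item[\textsf{(A1)}] If the treewidth is at most $k$, where $k\ge 2$, a branch decomposition of width $O(k)$ can be found in $O(Nk^2\log k)$ time~\cite{KT}. It can also be found in $O(N^{1+\varepsilon})$ time, for every fixed $\varepsilon>0$~\cite{GuT}.
\item[\textsf{(A2)}] Given nonnegative vertex weights, in $O(N)$ time one can remove $O(\sqrt N)$ vertices and split the rest into two nonadjacent parts, each with at most $2/3$ of the total weight~\cite{LT}.
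\item[\textsf{(A3)}] Single-source shortest paths with nonnegative arc lengths can be found in $O(N)$ time~\cite{HKRS}.
\end{itemize}

\section{Bend-Minimum Representations and Circulations}\label{se:dual}

A \emph{unit circulation} gives each dart a value $t_d=-t_{\ov d}\in\{-1,0,1\}$, so that the values at each vertex sum to zero. For a vertex $v$ with darts $d_1,\dots,d_g$, let $\tau_j=t_{d_1}+\dots+t_{d_j}$ and
\[
c_v(t)=-(4-g)\min_{1\le j\le g}\tau_j+\sum_{e\text{ oriented out of }v}\bigl(|\beta^0_e|-\beta^0_et_e\bigr).
\]
This number depends only on the darts at $v$. We have $\tau_g=0$, and all $|\tau_j|\le1$ when $g\le3$. Hence $0\le c_v(t)\le67$. The \emph{cost} $c(t)=\sum_vc_v(t)$ is therefore smaller than
\[
\Lambda=68n .
\]

\begin{theorem}\label{th:dual}
Let $t$ be a unit circulation of minimum cost. The minimum number of bends of $G$ is $\sum_e|\beta^0_e|-c(t)$. A valid labeling is bend-minimum if and only if
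\begin{itemize}
\item[\textsf{(C1)}] $|\beta_e|=t_e\beta_e$ for every edge $e$; and
\item[\textsf{(C2)}] at every vertex, $a_{d_j}=1$ whenever $\tau_j>\min_i\tau_i$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $G$ is plane, the unit circulations are exactly the vectors $t_d=p_{f(d)}-p_{f(\ov d)}$, where $p$ gives integers to the faces and adjacent faces differ by at most one. For any such $p$, let $p_v$ be the minimum of $p$ over the faces at $v$, and let
\[
L(p)=\sum_f(\rho_f-|f|)\,p_f+\sum_v(4-\deg v)\,p_v .
\]
Multiply \textsf{(H2)} by $p_f$, sum over the faces, and use \textsf{(H1)}. For every labeling we get
\begin{equation}\label{eq:identity}
\sum_et_e\beta_e=L(p)+\sum_v\sum_{d\text{ at }v}(a_d-1)(p_{f(d)}-p_v).
\end{equation}
At a vertex $v$ we have $p_{f(d_j)}=p_{f(d_g)}+\tau_j$, so $p_{f(d_j)}-p_v=\tau_j-\min_i\tau_i$. Applied to the reference labeling, \eqref{eq:identity} gives $L(p)=\sum_e|\beta^0_e|-c(t)$. Applied to any valid labeling, it gives $\sum_e|\beta_e|\ge L(p)$, with equality exactly when \textsf{(C1)} and \textsf{(C2)} hold.

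It remains to show that equality is attained. Take as nonnegative variables the numbers $a_d-1$ and the numbers of right turns along the darts. Then minimizing the bends subject to \textsf{(H1)} and \textsf{(H2)} is Tamassia's uncapacitated min-cost flow problem. It is feasible and bounded and has integral data, so it and its dual have integral optima of equal value. The dual maximizes $\sum_f(\rho_f-|f|)p_f+\sum_v(4-\deg v)\pi_v$ subject to $p_{f(d)}-p_{f(\ov d)}\le1$ and $\pi_v\le p_{f(d)}$ for every dart $d$ at $v$. Since $\deg v\le4$, we may take $\pi_v=p_v$, and the dual optimum is $\max_pL(p)$.
\end{proof}

\section{Substituting Programs with Grids}\label{se:grids}

This section does not refer to $G$. A \emph{program} is a sequence of instructions, executed from left to right on a bit string that is initially empty. An \emph{insertion} inserts a given bit at a given position. A \emph{deletion} removes the bit at a given position, and aborts unless this bit has a given value. The other instructions are \emph{gates}, each with an integer \emph{parameter} $a$:
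\begin{itemize}
\item $U_i(a)$: if bits $i,i+1$ are $10$, the gate may \emph{fire}, changing them to $01$ at cost $a$;
\item $D_i(a)$: if bits $i,i+1$ are $01$, the gate may fire, changing them to $10$ at cost $a$;
\item $C_i(a)$: pay $a$ if bit $i$ is $1$;
\item a \emph{constant}: pay $a$.
\end{itemize}
A gate $U_i$ or $D_i$ that does not fire costs nothing. A \emph{run} is an execution that does not abort. The \emph{table} $F$ of a program maps a string $x$ to the least cost of a run with output $x$, or to $\infty$ if there is none. All outputs have the same length and the same number of ones. Strings with this length and number of ones are \emph{admissible}, and $F$ is \emph{finite} if it is finite on all of them.

An \emph{$(s,q)$-grid} is a program that writes $1^s0^q$, pays a constant, and then executes \emph{rows} $j=1,\dots,s$. Row $j$ is
\[
U_{s-j+1}(a_{j,1})\;U_{s-j+2}(a_{j,2})\cdots U_{s-j+q}(a_{j,q}).
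\]
We call its $l$-th gate \emph{gate $(j,l)$}. The table of a grid is finite, because row $j$ can move the $j$-th one from the right to its place in any admissible string.

Grids have a \emph{symmetry}. If $j<j'$ and $l>l'$, then gates $(j,l)$ and $(j',l')$ act on disjoint positions, so a grid can also be executed column by column. Reversing and complementing all strings turns $U_i$ into $U_{s+q-i}$. It thus turns an $(s,q)$-grid into a $(q,s)$-grid and exchanges rows with columns.

\subsection{Parameters of a grid}

\begin{lemma}\label{le:param}
Let $F$ be the table of an $(s,q)$-grid. For $1\le j\le s+1$ and $1\le l\le q+1$, let $F_{j,l}=F(0^{l-1}1^{s-j+1}0^{q-l+1}1^{j-1})$. The constant of the grid is $F_{1,1}$, and
\[
a_{j,l}=F_{j+1,l}+F_{j,l+1}-F_{j,l}-F_{j+1,l+1}.
\]
In particular, no parameter exceeds $4\max_x|F(x)|$ in absolute value, where $x$ ranges over admissible strings.
\end{lemma}
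\begin{proof}
Number the ones from the right and the zeros from the left. Each firing makes a one pass a zero. Suppose that the $h$-th one passes all $q$ zeros. Its first move needs $U_{s-h+1}$, which does not occur before row $h$. Its last move needs $U_{s-h+q}$, which does not occur after row $h$. So it fires all of row $h$. By symmetry, if the $h$-th zero is passed by all ones, then all of column $h$ fires.

In the string defining $F_{j,l}$, one number $j'$ has passed zero number $l'$ exactly when $j'<j$ or $l'<l$. Hence all gates $(j',l')$ with $j'<j$ or $l'<l$ fire, and by counting no other gate does. Thus $F_{j,l}$ is the constant plus the sum of their parameters, and the formulas follow.
\end{proof}

\subsection{Absorbing one gate}

Two sequences of gates are \emph{equivalent} if they have the same least cost for every input string and every output string. Let
\[
Z_i(b,\gamma)=C_i(\gamma)\,C_{i+1}(-\gamma)\,D_i(b+\gamma).
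\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\caption{Equivalent sequences of gates. In addition, gates on disjoint positions commute.}\label{ta:rules}
\smallskip
\begin{tabular}{|c|l|}
\hline
\textsf{(R1)} & $U_i(a)\,U_i(b)\equiv U_i(\min\{a,b\})$\\ \hline
\textsf{(R2)} & $U_i(a)\,U_{i+1}(b)\,U_i(c)\equiv U_{i+1}(b+c-\eta)\,U_i(\eta)\,U_{i+1}(a+b-\eta)$, \ $\eta=\min\{a,c\}$\\ \hline
\textsf{(R3)} & $U_{i-1}(a)\,C_i(c)\equiv C_i(c)\,U_{i-1}(a+c)$ \ and \ $U_i(a)\,C_i(c)\equiv C_i(c)\,U_i(a-c)$\\ \hline
\textsf{(R4)} & $U_{i\pm1}(a)\,D_i(b)\equiv D_i(b)\,U_{i\pm1}(a)$\\ \hline
\textsf{(R5)} & $U_i(a)\,Z_i(b,\gamma)\equiv Z_i(b,\gamma')\,U_i(a-\gamma-\gamma')$, \ $\gamma'=\min\{\gamma,a+b\}$\\ \hline
\end{tabular}
\end{table}

\begin{lemma}\label{le:rules}
The equivalences of Table~\ref{ta:rules} hold.
\end{lemma}
\begin{proof}
\textsf{(R1)} and \textsf{(R3)} are immediate. In \textsf{(R4)} both gates change their common bit in the same direction. So at most one of them fires, and their order is irrelevant.

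In \textsf{(R2)}, both sides leave any string unchanged at cost $0$. On both sides the possible changes and their least costs are: $100\to010$ and $101\to011$ at cost $\eta$; $010\to001$ and $110\to101$ at cost $b$; $100\to001$ at cost $a+b$; and $110\to011$ at cost $b+c$.

In \textsf{(R5)}, both sides keep $00$ and $11$ at cost $0$. On both sides $10\to10$ costs $\gamma'$, $10\to01$ costs $a-\gamma$, and $01\to10$ costs $b$. Finally, $01\to01$ costs $-\gamma$ on the left and $\min\{-\gamma',\,a+b-\gamma-\gamma'\}=-\gamma$ on the right.
\end{proof}

\begin{lemma}\label{le:absorb}
Given an $(s,q)$-grid followed by one gate, the grid can be updated with $O(1+s+q)$ additions, subtractions, and comparisons so that it alone has the same table.
\end{lemma}
\begin{proof}
The claim is trivial if the gate is a constant or if $sq=0$. Otherwise we move the gate towards the front. Note that each index occurs at most once in each row.

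\head{Case 1: $C_i(c)$.} By \textsf{(R3)} the gate passes through the grid and changes only gates with index $i-1$ or $i$. At the front it acts on $1^s0^q$, so it is a constant.

\head{Case 2: $D_i(b)$.} Write the gate as $Z_i(b,\gamma)$ with $\gamma=0$. It passes each gate of index $i$ by \textsf{(R5)}, which updates $\gamma$. It passes each gate of index $i\pm1$ by \textsf{(R3)} and \textsf{(R4)}, adding $\gamma$ to the parameter of that gate. It commutes with all other gates. At the front, $D_i$ cannot fire on $1^s0^q$, so what remains is a constant.

\head{Case 3: $U_i(c)$.} By symmetry we may assume that $i\le q$. If $i=q$, the gate merges with the last gate of the grid by \textsf{(R1)}.

Let $i<q$. We keep the invariant that, when the moving gate is just after row $j$, it has the index $s-j+i$ of gate $(j,i)$. This holds for $j=s$. The moving gate commutes with gates $(j,l)$ for $l\ge i+2$. We then apply \textsf{(R2)} to gates $(j,i)$, $(j,i+1)$, and the moving gate. The last two gates of the result become the new gates $(j,i)$ and $(j,i+1)$. The first becomes the moving gate. It has index $s-j+i+1$ and commutes with gates $(j,l)$ for $l<i$, which restores the invariant. At the front its index is $s+i$. There it acts on $00$ and can be dropped.
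\end{proof}

\subsection{Compressing a program}

\begin{theorem}\label{th:compress}
Let $\Pi$ be a program with a finite table $F$. Then $F$ is the table of a grid. Suppose also that $\Pi$ has $O(m)$ insertions and $O(m^2)$ instructions, and that $m$ and the absolute values of its parameters are $n^{O(1)}$. Then in $O(m^3)$ time one can compute (i) such a grid, and (ii) a least-cost run of $\Pi$ with a given admissible output.
\end{theorem}
\begin{proof}
We first remove insertions and deletions. Let $\sigma$ be the sum of the absolute values of the parameters of $\Pi$, and let $K=2\sigma+1$. A \emph{test} charges $K$ unless a given bit has a given value. It consists of a gate $C_i(\pm K)$ and a constant.

A bit of known value can be exchanged with an unknown neighbor. For example, to turn $1y$ into $y1$, apply $U(0)$ to the two bits and test that the second is $1$. In the same way, $y0$ becomes $0y$ with $U(0)$, while $y1$ becomes $1y$ and $0y$ becomes $y0$ with $D(0)$. Each time we test the new position of the known bit.

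Let $\Pi$ insert $s$ ones and $q$ zeros in total. Start from $1^s0^q$, and keep the string of $\Pi$ between a reserve of ones on the left and a reserve of zeros on the right. To simulate an insertion, move a bit from its reserve to the required position. To simulate a deletion, test the bit and move it to its reserve. This gives a sequence $W$ of $O(m^2)$ gates. Its runs that fail no test correspond to the runs of $\Pi$, with the same cost. Output $x$ corresponds to $1^{s'}x\,0^{q'}$, where $s'$ and $q'$ are the final sizes of the reserves.

\step{Proof of (i).} Put in front of $W$ the $(s,q)$-grid with constant $0$ and all $a_{j,l}=K$. A run that fires one of these gates or fails a test costs at least $K-\sigma>\sigma$. Since $F$ is finite, the table $F'$ of the combined program satisfies $F'(1^{s'}x\,0^{q'})=F(x)$ for all admissible $x$. Absorbing the gates of $W$ one at a time by Lemma~\ref{le:absorb} gives a grid for $F'$ in $O(m^3)$ operations.

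Next we remove the reserves. The runs of a grid whose output starts with $1$ are those in which gate $(s,1)$, the only gate on position~1, does not fire. Delete this gate, if it exists, and this position. What remains is an $(s-1,q)$-grid followed by the rest of row $s$, which we absorb in $O(m^2)$ operations. A trailing $0$ is removed symmetrically. After $s'+q'=O(m)$ removals we have a grid for $F$. This construction also proves the first claim of the theorem.

All numbers are $n^{O(1)}$ in absolute value. Indeed, while we absorb a sequence of gates, the current table is bounded by the sum of the absolute parameters of the starting grid and of the sequence. So Lemma~\ref{le:param} bounds every intermediate grid. After each removal the table is a restriction of $F'$, so these bounds do not compound. Within one absorption, every number is a signed sum of $O(m)$ of the given parameters.

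\step{Proof of (ii).} Draw one horizontal directed path per position. In the order of $W$, add for each $U_i(a)$ an arc of cost $a$ from a new node of path $i$ to a new node of path $i+1$. For $D_i(a)$ add such an arc in the opposite direction. For $C_i(a)$ add an arc of cost $a$ along path $i$. Join a source to the starts of the first $s$ paths, and join to a sink the ends of the paths where $1^{s'}x\,0^{q'}$ has a one. All capacities are $1$.

This network is planar and acyclic and has size $O(m^2)$. Its integral flows of value $s$ are the runs of $W$ with the required output, and the costs agree up to a constant. A least-cost run fails no test. We find one by successive shortest paths. Initial potentials are computed in topological order. Each of the $s=O(m)$ augmentations then has nonnegative reduced costs and takes $O(m^2)$ time by \textsf{(A3)}.
\end{proof}

\section{Bend-Minimization Algorithm: Overview}\label{se:overview}

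After computing the reference labeling, the algorithm works in three phases. The first builds a disc hierarchy $T$ of small cost (Section~\ref{se:hier}). The second visits $T$ bottom-up, storing at each node a grid that records the least cost of a circulation inside the disc for all values on its boundary. It then visits $T$ top-down and extracts a unit circulation of minimum cost (Section~\ref{sse:circulation}). The third phase rotates the reference labeling so that it satisfies \textsf{(C1)} and \textsf{(C2)} (Section~\ref{sse:recover}). The last two phases spend $O(\ell_\nu^3)$ time at a node $\nu$.

\section{Hierarchies of Small Cost}\label{se:hier}

In this section $k\ge2$ is a given upper bound on the treewidth of $G$. We first ignore the embedding, and then turn any hierarchy into a disc hierarchy.

\subsection{Cutting the graph into groups}

A \emph{carving} of a graph $H$ is a rooted binary tree whose leaves are the vertices of $H$. Its \emph{width} is the largest number of edges of $H$ that leave the set of leaves below a node. The next lemma trades width for time by contracting clusters, as in~\cite{Fre}.

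\begin{lemma}\label{le:carving}
Let $H$ be an $N$-vertex subgraph of $G$ and let $\lambda\ge1$ be an integer. A carving of $H$ of width $O(k\lambda)$ can be computed in $O(N)$ time plus one call to \textsf{(A1)} on a graph with at most $N/\lambda$ vertices.
\end{lemma}
\begin{proof}
Components with fewer than $\lambda$ vertices are carved arbitrarily. In the other components, cut a spanning tree bottom-up into connected clusters of between $\lambda$ and $O(\lambda)$ vertices, which is possible because degrees are bounded. Contract the clusters and apply \textsf{(A1)} to the resulting simple planar minor.

Carve each cluster arbitrarily, and hang it from the leaf of one incident edge in the branch decomposition. Carvings of whole components are joined at the root. If a link separates the two ends of an edge of $H$, then one of their two clusters is in its middle set. Each cluster is incident to $O(\lambda)$ edges, so the width is $O(k\lambda)$.
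\end{proof}

To \emph{refine} a group is to replace its leaf by a subtree.

\begin{lemma}\label{le:refine}
Let $S$ be a group with $N$ vertices and $|\delta(S)|=b$, let $w\ge4$ and $r\ge1$, and let a carving of $G[S]$ of width at most $w$ be given. In $O(N)$ time, $S$ can be refined by a subtree with $O(1+b/w+N/r)$ nodes. Its root has load $O(b+w)$, and its other internal nodes have load $O(w)$. Each new group has at most $2r$ vertices and is left by $O(w)$ edges.
\end{lemma}
\begin{proof}
Consider vertex weights in $[0,h]$ with total $X$. Visit the carving bottom-up, and mark a node when the leaves below it that are not below an already marked node weigh at least $h$. Then mark the root and all lowest common ancestors of marked nodes. There are $O(1+X/h)$ marked nodes, and each has at most two nearest marked descendants. The \emph{class} of a marked node consists of the leaves for which it is the nearest marked ancestor, a leaf counting as its own ancestor. A class weighs at most $2h$ and is left by at most $3w$ edges of $G[S]$. Empty classes are ignored.

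First weigh each vertex by its number of edges in $\delta(S)$, and take $h=w$. We get $O(1+b/w)$ classes, each left by at most $5w$ edges of $G$. They become the children of $S$, whose load is then $O(b+w)$.

Each class occupies a connected part of the carving, which gives it a carving of width at most $w$. Repeat the marking there, with unit weights and $h=r$. Each marked node becomes a node of the hierarchy, whose children are its class and its nearest marked descendants. Its load is at most $8w+1$.
\end{proof}

\begin{lemma}\label{le:groups}
Let $1\le\lambda\le k$ and $1\le r\le k^9$ be integers, and let $w=k\lambda$. In $O(n+nk^{1/8}/\lambda)$ time one can compute a hierarchy of cost $O(n+w^3(1+n/r))$ with $O(1+n/r)$ groups. Each group has at most $2r$ vertices and is left by $O(w)$ edges.
\end{lemma}
\begin{proof}
Suppose that $n>k^{12}$. Use Lemma~\ref{le:carving} with cluster size $k^3$ and the first algorithm of \textsf{(A1)}. This gives a carving of $G$ of width $O(k^4)$ in $O(n)$ time. Apply Lemma~\ref{le:refine} to $V$ with size bound $k^{12}$. We get a hierarchy with $O(n/k^{12})$ nodes and cost $O(n)$. Its groups have $O(k^{12})$ vertices and are left by $O(k^4)$ edges.

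For each such group $S$, use Lemma~\ref{le:carving} with cluster size $\lambda$ and the second algorithm of \textsf{(A1)}, with $\varepsilon=1/96$. This gives a carving of width $O(w)$ in $O(|S|+|S|k^{1/8}/\lambda)$ time. Apply Lemma~\ref{le:refine} with width bound $\Theta(w)$ and size bound $r$. The roots of the new subtrees cost $O(k^{12})$ each, and $O(n)$ in total. The number of other new nodes is $O((n/k^{12})k^3+n/r)=O(n/r)$, and each costs $O(w^3)$.

If $n\le k^{12}$, perform only the second step, with $S=V$ and $b=0$.
\end{proof}

The next lemma is a form of nested dissection~\cite{LRT}.

\begin{lemma}\label{le:dissect}
A group $S$ with $N$ vertices and $|\delta(S)|=b$ can be refined into singletons with time and added cost $O((b+\sqrt N)^3)$.
\end{lemma}
\begin{proof}
Let $N\ge2$. Apply \textsf{(A2)} to $G[S]$ with unit weights. Apply it again to both parts, weighing each vertex by its number of edges in $\delta(S)$. The children of $S$ are the $O(\sqrt N)$ removed vertices and at most four parts $S_i$, on which we recurse. The load of $S$ is $O(b+\sqrt N)$.

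Each part has $N_i\le2N/3$ vertices and at most $2b/3$ of the edges of $\delta(S)$. At most $c\sqrt N$ other edges leave the parts in total, for a constant $c$. Let $\psi(S)=b+100c\sqrt N$. By Minkowski's inequality,
\[
\Bigl(\sum_i\psi(S_i)^3\Bigr)^{1/3}\le(2/3)^{2/3}\,b+c\sqrt N+100c\,(2/3)^{1/6}\sqrt N\le0.95\,\psi(S).
\]
The time and the cost at $S$ are $O(\psi(S)^3)$, so the totals over the levels of the recursion are bounded by a geometric series.
\end{proof}

\subsection{From groups to discs}

\begin{lemma}\label{le:discs}
From a hierarchy $T$ one can compute in $O(n+\Phi(T))$ time a disc hierarchy whose internal nodes are of two kinds.
\begin{itemize}
\item[(i)] For each component $P$ of the subgraph induced by a group of $T$, there is at most one \emph{group node}. Its children are the singletons of $P$ and some components of $G-P$.
\item[(ii)] The other nodes are \emph{joint nodes}. The cubes of their loads sum to $O(\Phi(T))$.
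\end{itemize}
If $T$ is complete, the new hierarchy has cost $O(n+\Phi(T))$.
\end{lemma}
\begin{proof}
A \emph{piece} is the vertex set of a component of some $G[S_\nu]$. The pieces form a laminar family that contains $V$, and the minimal pieces are the components of the groups. The \emph{subpieces} of a piece are the maximal pieces properly contained in it. Fix a vertex $v_0$. The \emph{holes} of a piece $P$ are the components of $G-P$ that avoid $v_0$. The \emph{fill} of $P$ is the union of $P$ and its holes. Since $G$ is connected, holes and fills are discs.

\step{Construction.} Create a node $[P]$ for the fill of each piece $P$, and a node $[P,Y]$ for each hole $Y$ of $P$. If $P$ is minimal, $[P]$ is a group node. Its children are the singletons of $P$ and all nodes $[P,Y]$.

Let $P$ be a piece that is not minimal. Its \emph{atoms} are its subpieces and the components of $G-P$. Contract each atom to a vertex to get a connected multigraph $G_P$, and let $A_0$ be the atom containing $v_0$. Since $G[P]$ is connected, a component of $G-P$ is never a cut-vertex of $G_P$.

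Consider a block $B$ of $G_P$, and let $A_B$ be its atom closest to $A_0$. Let $X_B\subseteq V$ correspond to the component of $G_P-A_B$ that contains the rest of $B$. With each atom $A\ne A_B$ of $B$ associate the node $[A]$ if $A$ is a subpiece, and the node $[P,A]$ otherwise. The set of this node consists of $A$ and all that $A$ separates from $A_0$. Hence these sets partition $X_B$, and the edges leaving them are exactly the edges of $B$. They become the children of the following joint node.
\begin{itemize}
\item If $A_B$ is a subpiece, then $X_B$ is a hole of it, and the node is $[A_B,X_B]$. Every hole of every subpiece arises from exactly one block.
\item Otherwise $A_B$ is not a cut-vertex, so $A_B=A_0$ and $X_B$ is the fill of $P$. The node is $[P]$.
\end{itemize}
The second case occurs once if $v_0\notin P$, and never if $v_0\in P$. If $v_0\in P$, we give $[P]$ the single child $[A_0]$; both have the set $V$. Every node now has its children.

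\step{Correctness.} The child relation has no cycle. Along a cycle the set would not change. A step that keeps the set goes from a hole to a hole of a larger piece, from a hole to a fill, from a fill to the fill of a smaller piece, or to a leaf. Such steps cannot close a cycle. Since siblings have disjoint nonempty sets, the nodes reachable from $[V]$ form a tree. This tree is a disc hierarchy.

\step{Cost and time.} Let $\nu$ be the lowest node of $T$ with $P\subseteq S_\nu$. The edges of $G_P$ belong to $E_\nu$, and different pieces with the same $\nu$ use different edges. So the blocks belonging to $\nu$ are edge-disjoint subsets of $E_\nu$, and their joint nodes cost $O(\ell_\nu^3)$ in total. If $T$ is complete, each group node has load at most $5$.

To build the graphs $G_P$, first find the components of the groups. A bottom-up pass then labels the edges of each $\delta(S_\nu)$ with the component of $G[S_\nu]$ that they leave, in $O(\ell_\nu)$ time per node. A top-down pass over the pieces partitions $\delta(P)$ according to the components of $G-P$ and records which of them contains $v_0$. This information determines $G_P$. In turn, the blocks of $G_P$ give the same information for the subpieces of $P$, in time linear in the size of $G_P$.
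\end{proof}

\section{Tables and Optimality}\label{se:tables}

\subsection{Computing an optimal circulation}\label{sse:circulation}

Let $\nu$ be a node of a disc hierarchy, and let $b=|\delta(S_\nu)|$. We keep a \emph{list} of the $b$ darts that go from $S_\nu$ to its complement. They appear in clockwise order around the vertex obtained by contracting a spanning tree of $G[S_\nu]$. For a leaf the list is $d_1,\dots,d_g$. For other nodes the tree and the list are constructed in Lemma~\ref{le:glue}. A string $x$ with $2b$ bits, $b$ of them ones, \emph{encodes} the value $x_{2j-1}+x_{2j}-1$ on the $j$-th dart of the list.

Consider the assignments $t$ of values in $\{-1,0,1\}$ to the darts at vertices of $S_\nu$ that sum to zero at each vertex and have $t_{\ov d}=-t_d$ on the edges of $G[S_\nu]$. Let $F_\nu(x)$ be the minimum of $\sum_{v\in S_\nu}c_v(t)$ over those that agree with the values encoded by $x$. This number is either in $[0,\Lambda)$ or infinite. A program with a finite table $F$ \emph{represents} $\nu$ if
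\[
\min\{F(x),\Lambda\}=\min\{F_\nu(x),\Lambda\}\quad\text{for all such strings }x.
\]
In particular $F\ge0$. We use four small constructions.
\begin{itemize}
\item A \emph{cup} inserts $10$ and applies $U(0)$. It creates two adjacent complementary bits, in either order.
\item A \emph{cap} applies $U(0)$ to two adjacent bits and deletes $01$. It can succeed exactly when the bits are complementary.
\item A \emph{shift} of a program makes a cup, runs the program between the two new bits, and caps the last two bits. It changes the output $x_1\cdots x_m$ to $x_mx_1\cdots x_{m-1}$ and adds $O(1)$ instructions.
\item An \emph{$a$-shuffle} of $m$ bits repeats $U_1(a)D_1(a)\cdots U_{m-1}(a)D_{m-1}(a)$ for $m$ rounds. As in bubble sort, it can rearrange the bits arbitrarily.
\end{itemize}

\begin{lemma}\label{le:leaf}
For a leaf $\nu$, a grid with table $F_\nu$ can be computed in $O(1)$ time.
\end{lemma}
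\begin{proof}
Let $S_\nu=\{v\}$ and $g=\deg v$. By Theorem~\ref{th:compress} it suffices to give a program of constant size. The sum over edges in $c_v$ is an affine function of the output, so it can be paid at the end by gates $C_i$ and a constant. It remains to realize the term $-(4-g)\min_j\tau_j$. If $g=4$ this term vanishes, and we write $1^40^4$ and apply a $0$-shuffle.

Let $g\le3$. Make one cup, and $g-1$ cups side by side inside it. Pay $(4-g)(1-x_1)$. The values encoded by the current string satisfy $\tau_j=x_1+x_{2j}-1$. So $x_1=1$ produces, at cost $0$, all choices of $\tau_1,\dots,\tau_{g-1}\in\{0,1\}$. Likewise $x_1=0$ produces, at cost $4-g$, all choices in $\{-1,0\}$. Since $g\le3$ and $|\tau_2-\tau_1|\le1$, the values $1$ and $-1$ never occur together. Hence every assignment at $v$ is produced, at least cost $-(4-g)\min_j\tau_j$. Finally, the gates $U_{2j-1}(0)D_{2j-1}(0)$, for $j=1,\dots,g$, produce all encodings of the same values.
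\end{proof}

\begin{lemma}\label{le:glue}
Let $\nu$ be an internal node, and let grids representing its children $\mu_1,\dots,\mu_h$ be given. Let $b=|\delta(S_\nu)|$ and $b_i=|\delta(S_{\mu_i})|$. In $O(\ell_\nu^3)$ time one can build a program $\Pi_\nu$ with $O(\ell_\nu)$ insertions and $O(\ell_\nu+b^2+\sum_ib_i^2)$ instructions such that:
\begin{itemize}
\item[(i)] $\Pi_\nu$ represents $\nu$, and its table is $O(n^3)$ on admissible strings;
\item[(ii)] if $F_\nu(x)<\Lambda$, then in a least-cost run with output $x$ the grids of the children output strings $x^i$ with $\sum_iF_{\mu_i}(x^i)=F_\nu(x)$. These strings agree with $x$ on the list of $\nu$, and they encode opposite values on the two darts of each edge between children.
\end{itemize}
\end{lemma}
\begin{proof}
Since $G[S_\nu]$ is connected, we can order the children so that each one after the first has an edge to an earlier one. We contract these edges in turn, and keep two bits for each dart in the clockwise list of the contracted vertex.

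Start with the grid of $\mu_1$. Let $\mu_i$ be joined to the earlier children by a dart $d$ of the current list. Shift the grid of $\mu_i$ until $\ov d$ comes first, and run it just after the two bits of $d$. Then remove the four bits of $d$ and $\ov d$ by two nested caps. In the list, $d$ is replaced by the other darts of $\mu_i$, exactly as in the contraction of the edge.

When all children are placed, the remaining edges between children are loops at the contracted vertex. These loops do not cross. Since $G-S_\nu$ is connected or empty, all darts leaving $S_\nu$ lie on the same side of each loop. Shift the whole program until such a dart, if there is one, comes first. Now only darts of loops appear between the two darts of a loop. So we can repeatedly remove an innermost loop by two nested caps. What remains is the list of $\nu$. We end with a $\Lambda$-shuffle. There are $O(\ell_\nu)$ shifts and caps, which gives the stated size.

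Two nested caps force the two darts of an edge to carry opposite values. Conversely, opposite values always have encodings that pass the caps, and $F_{\mu_i}$ does not depend on the choice of encoding. Hence $F_\nu(x)$ is the minimum of $\sum_iF_{\mu_i}(x^i)$ over the tuples of strings that pass all caps and yield $x$ before the shuffle. The least cost of reaching $x$ before the shuffle is the same minimum, taken with the tables of the grids.

All these tables are nonnegative, so truncating the summands at $\Lambda$ does not change the sum truncated at $\Lambda$. A run that fires a gate of the shuffle costs at least $\Lambda$. This proves (ii) and the equality required in (i). Finally, the zero assignment gives a run of cost less than $\Lambda$. From its output the shuffle reaches every admissible string at cost $O(b^2\Lambda)$. So the table is finite and $O(n^3)$.
\end{proof}

\begin{lemma}\label{le:circulation}
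Given a disc hierarchy $T$, a unit circulation of minimum cost can be computed in $O(n+\Phi(T))$ time.
\end{lemma}
\begin{proof}
Visit $T$ bottom-up. At a leaf use Lemma~\ref{le:leaf}. At an internal node $\nu$, build $\Pi_\nu$ and compute a grid with the same table by Theorem~\ref{th:compress}(i), in $O(\ell_\nu^3)$ time. By Lemmas~\ref{le:param} and~\ref{le:glue}(i), every stored grid has parameters of absolute value $O(n^3)$, whatever the depth of $T$.

At the root the string is empty, and its value is the minimum cost of a unit circulation, which is less than $\Lambda$. Visit $T$ top-down from this string. At an internal node $\nu$ with string $x$, compute a least-cost run of $\Pi_\nu$ by Theorem~\ref{th:compress}(ii), and pass the strings $x^i$ to the children. By Lemma~\ref{le:glue}(ii), the strings at the leaves encode a unit circulation whose cost is the value at the root.
\end{proof}

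\subsection{Computing an optimal labeling}\label{sse:recover}

\begin{lemma}\label{le:recover}
Given a disc hierarchy $T$ and a unit circulation $t$ of minimum cost, a bend-minimum labeling can be computed in $O(n+\Phi(T))$ time.
\end{lemma}
\begin{proof}
We look for an integral rotation $\theta$ of the reference labeling that satisfies $a_d\ge1$, \textsf{(C1)}, and \textsf{(C2)}. By Theorem~\ref{th:dual} and Lemma~\ref{le:rotate}, such a rotation exists, and any such rotation gives a bend-minimum labeling.

Condition \textsf{(C1)} says that $\beta_e\ge0$, $\beta_e=0$, or $\beta_e\le0$ when $t_e=1$, $0$, or $-1$, respectively. So all conditions are inequalities $\theta_d-\theta_{d'}\le c$, where $c$ is an integer with $|c|\le8$. The darts $d$ and $d'$ are at the same vertex or belong to the same edge.

We solve this system by elimination along $T$, as in~\cite{LRT}. To eliminate a variable, add each inequality that bounds it from above to each one that bounds it from below, and keep the strongest inequality for each ordered pair of variables. Every integral solution of the new system extends to the eliminated variable. We give it the upper end of its feasible interval if that is finite, otherwise the lower end if that is finite, and otherwise~$0$.

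A leaf starts with the inequalities at its vertex. At an internal node $\nu$, take the systems of the children and the inequalities of the edges between children, and eliminate all darts not in the list of $\nu$. There are $O(\ell_\nu)$ variables, so this takes $O(\ell_\nu^3)$ time. No variable remains at the root, and we assign values in reverse order of elimination. Since the system is feasible, each constant kept is the length of a simple path in its constraint graph. So the constants are $O(n)$ and the values are $O(n^2)$ in absolute value.
\end{proof}

\section{Bend-Minimization in Linear Time}\label{se:main}

\subsection{Arbitrary treewidth}

\begin{theorem}\label{th:kn}
A bend-minimum orthogonal representation of an $n$-vertex plane 4-graph of treewidth $k\ge1$ can be computed deterministically in $O(kn)$ time. Neither $k$ nor a tree decomposition needs to be given.
\end{theorem}
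\begin{proof}
Suppose first that we know a bound $k\ge2$ on the treewidth with $k=O(\sqrt n)$. Apply Lemma~\ref{le:groups} with $\lambda=1$ and $r=k^2$. In $O(kn)$ time we get a hierarchy of cost $O(kn)$ with $O(n/k^2)$ groups, each with $O(k^2)$ vertices and $O(k)$ leaving edges. Lemma~\ref{le:dissect} completes it with time and cost $O(k^3)$ per group. Lemma~\ref{le:discs} turns it into a disc hierarchy of cost $O(kn)$, and Lemmas~\ref{le:circulation} and~\ref{le:recover} finish the computation.

If no bound is known, try $k=2,4,8,\dots$. Abandon an attempt when the time to build the complete hierarchy, or its cost, exceeds the $O(kn)$ bound just proved. Any complete hierarchy leads to a correct output. At the latest, the first $k$ that reaches the treewidth succeeds, and this $k$ is $O(\sqrt n)$ by planarity. The time bounds of the attempts form a geometric series.
\end{proof}

\begin{corollary}
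Bend minimization takes linear time on plane 4-graphs that are partial 2-trees, and on every class of plane 4-graphs of bounded treewidth.
\end{corollary}

\subsection{Slowly growing treewidth}

The factor $k$ in Theorem~\ref{th:kn} is spent on sets of $k^{O(1)}$ vertices. For small $k$ there are few such subgraphs, which suggests tabulating them. The obstacle is that a small subgraph may surround large holes, whose grids have parameters of $\Theta(\log n)$ bits. We overcome it with the decomposition of Frank and Tardos~\cite{FT}, in which we replace lattice reduction by a lookup.

\begin{lemma}\label{le:signature}
Let $\Delta,M\ge2$ be integers with $\Delta^3\log M=o(\log n)$. After $n^{o(1)}$ preprocessing time, the following takes $O(\Delta^2)$ time. Given $z\in\mathbb Z^\Delta$ with $\|z\|_\infty=n^{O(1)}$, compute a sequence $y_1,y_2,\dots$ of integer vectors, with $O(\Delta^3\log M)$ bits in total, such that for every $u\in\mathbb Z^\Delta$ with $\|u\|_1\le M$, the sign of $z\cdot u$ is the sign of the first nonzero $y_i\cdot u$, or zero if there is none.
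\end{lemma}
\begin{proof}
If $z=0$ the sequence is empty. Otherwise let $\xi=z/\|z\|_\infty$ and $Q=(4M)^\Delta$. Round the entries of $\xi$ to multiples of $1/(4MQ)$, obtaining $\xi'$. By Dirichlet's theorem on simultaneous approximation, there are an integer $1\le q\le Q$ and an integer vector $y$ with $\|q\xi'-y\|_\infty\le1/(4M)$. The vector $\xi'$ has $O(\Delta^2\log M)$ bits, so such a pair can be precomputed for every $\xi'$ by exhaustive search. We have $\|q\xi-y\|_\infty\le1/(2M)$ and $\|y\|_\infty\le Q$.

Output $y$ and continue with the integer vector $z'=qz-\|z\|_\infty\,y$. If $\|u\|_1\le M$, then $|q\,\xi\cdot u-y\cdot u|\le1/2$. So if $y\cdot u\ne0$, it has the sign of $z\cdot u$. Otherwise $z'\cdot u=q\,z\cdot u$ has that sign.

We have $\|z'\|_\infty\le\|z\|_\infty$. Also $z'_i=0$ whenever $\xi_i\in\{-1,0,1\}$, because then $q\xi_i$ is an integer. So the support shrinks, and there are at most $\Delta$ rounds. Each takes $O(\Delta)$ time and outputs $O(\Delta^2\log M)$ bits.
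\end{proof}

We call this sequence a \emph{signature} of $z$.

\begin{theorem}\label{th:linear}
For every constant $\kappa$, a bend-minimum orthogonal representation of an $n$-vertex plane 4-graph of treewidth at most $\kappa(\log n)^{1/7}$ can be computed deterministically in $O(n)$ time.
\end{theorem}
\begin{proof}
Let $k=\max\{2,\lceil\kappa(\log n)^{1/7}\rceil\}$, $\lambda=\lceil k^{1/8}\rceil$, $w=k\lambda$, and $r=w^4\le k^8$. Then
\begin{equation}\label{eq:small}
w^6\log w=O(k^{27/4}\log k)=o(\log n).
\end{equation}
Lemma~\ref{le:groups} gives in $O(n)$ time a hierarchy of cost $O(n)$ with $O(n/r)$ groups. We apply Lemma~\ref{le:discs} to it without completing it. We then run the algorithms of Lemmas~\ref{le:circulation} and~\ref{le:recover}, which spend $O(n)$ time on the leaves and the joint nodes.

Let $\nu$ be the group node of a component $P$, and let $b=|\delta(P)|=O(w)$. The lists of $\nu$ and of its children outside $P$, which we call its holes, have $b$ darts in total. We show how to process $\nu$ in $O(|P|+b^4)$ time. Summed over the components of one group this is $O(r+w^4)=O(r)$, which proves the theorem.

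Number the vertices of $P$. The \emph{type} of $\nu$ records the darts at these vertices in their fixed order, their pairing into edges, the orientations and the values $\beta^0$, and the lists of the holes as lists of edges of $\delta(P)$. It has $O(r\log r)$ bits and is built in $O(|P|)$ time. Let $M$ be a sufficiently large constant multiple of $r^2$. By~\eqref{eq:small} we can prepare Lemma~\ref{le:signature} for all dimensions $\Delta=O(w^2)$, and signatures have $O(w^6\log w)$ bits.

\step{The circulation.} Make all choices in Lemma~\ref{le:glue} by a fixed rule that depends only on the type. The type then determines the list of $\nu$. It also determines $\Pi_\nu$, except for the value of $\Lambda$ and the parameters of the grids of the holes, constants included. Collect these numbers and the number $1$ in a vector $z$ of dimension $O(1+b^2)$.

The program $\Pi_\nu$ has $O(r)$ instructions, and the grids of the leaves have bounded parameters. So the cost of a run is $z\cdot u$, where $u$ is an integer vector with $\|u\|_1=O(r)$ that depends only on the type and the run. Comparing two runs means finding the sign of $z\cdot(u-u')$, which a signature of $z$ determines.

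For every type, every possible signature $y_1,y_2,\dots$, and every admissible $x$, we precompute a run with output $x$ that minimizes $(y_1\cdot u,y_2\cdot u,\dots)$ lexicographically. We store its vector $u$ and the strings output by the children. By~\eqref{eq:small} the keys have $o(\log n)$ bits, and each program has $2^{O(r)}=n^{o(1)}$ runs. So the whole precomputation takes $n^{o(1)}$ time.

In the bottom-up visit, compute a signature of $z$ in $O(1+b^4)$ time. Any entry of the table of $\Pi_\nu$ is now obtained in $O(1+b^2)$ time, by one lookup and one scalar product. By Theorem~\ref{th:compress} this is the table of a grid, and by Lemma~\ref{le:param} that grid is read off $O(1+b^2)$ entries. In the top-down visit, one lookup gives the strings of the children.

\step{The labeling.} The inequalities of Lemma~\ref{le:recover} among the darts at vertices of $P$ are determined by the type and by the values of $t$ on these darts. For all such data that give a feasible system, we precompute the result of eliminating the darts that do not leave $P$. Then $P$ acts as a single child with $b$ darts, and the remaining eliminations at $\nu$ take $O(1+b^3)$ time.

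It remains to assign values to the darts eliminated inside $P$. Let $z'$ consist of the number $1$ and the values $\theta_d$ of the darts leaving $P$, padded with a zero if $b=0$. Under the rule of Lemma~\ref{le:recover}, every value assigned has the form $c$ or $\theta_d+c$, where $d$ leaves $P$ and $|c|=O(r^2)$. Every decision compares two expressions of this form, so its outcome is determined by a signature of $z'$. We therefore precompute the final expressions for every type, every choice of $t$, and every possible signature, again in $n^{o(1)}$ time. At $\nu$ we compute a signature of $z'$ in $O(1+b^2)$ time and evaluate the stored expressions in $O(|P|)$ time.
\end{proof}

\section{Conclusions and Open Problems}\label{se:open}

Linear-time bend minimization with a fixed embedding does not depend on series-parallel structure. It holds for all plane 4-graphs of treewidth $O((\log n)^{1/7})$, and for arbitrary treewidth $k$ the time is $O(kn)$. We have not tried to optimize the exponent $1/7$, and the tabulation in Theorem~\ref{th:linear} is of theoretical interest only. Two questions remain.
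\begin{itemize}
\item[--] \textbf{Problem 1.} Is there an algorithm with running time $n\log^{O(1)}k$? It would unify the linear bound for constant treewidth with the bound of~\cite{Dong}. In our approach the obstacle is the cubic time for merging grids.
\item[--] \textbf{Problem 2.} Can bends be minimized in linear time on all plane 4-graphs? A first step would be to reach every polylogarithmic treewidth, where the groups are too large to tabulate.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{BFZ} A.~Berenstein, S.~Fomin, A.~Zelevinsky. Parametrizations of canonical bases and totally positive matrices. \emph{Adv. Math.} 122, 1996.
\bibitem{Brand} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. \emph{FOCS}, 2023.
\bibitem{CK} S.~Cornelsen, A.~Karrenbauer. Accelerated bend minimization. \emph{J. Graph Algorithms Appl.} 16(3), 2012.
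\bibitem{DKK} V.~I.~Danilov, A.~V.~Karzanov, G.~A.~Koshevoy. On bases of tropical Pl\"ucker functions. arXiv:0712.3996, 2007.
\bibitem{DETT} G.~Di Battista, P.~Eades, R.~Tamassia, I.~G.~Tollis. \emph{Graph Drawing: Algorithms for the Visualization of Graphs}. Prentice-Hall, 1999.
\bibitem{DLM} E.~Di Giacomo, G.~Liotta, F.~Montecchiani. Orthogonal planarity testing of bounded treewidth graphs. \emph{J. Comput. Syst. Sci.} 125, 2022.
\bibitem{DKLO} W.~Didimo, M.~Kaufmann, G.~Liotta, G.~Ortali. Computing bend-minimum orthogonal drawings of plane series-parallel graphs in linear time. \emph{Algorithmica} 85, 2023. arXiv:2205.07500.
\bibitem{DKLO2} W.~Didimo, M.~Kaufmann, G.~Liotta, G.~Ortali. Rectilinear planarity of partial 2-trees. \emph{J. Graph Algorithms Appl.} 27(8), 2023.
\bibitem{Dong} S.~Dong, Y.~Gao, G.~Goranci, Y.~T.~Lee, R.~Peng, S.~Sachdeva, G.~Ye. Nested dissection meets IPMs: planar min-cost flow in nearly-linear time. \emph{SODA}, 2022. arXiv:2205.01562.
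\bibitem{DY} S.~Dong, G.~Ye. Faster min-cost flow and approximate tree decomposition on bounded treewidth graphs. arXiv:2308.14727, 2023.
\bibitem{FZ} S.~Fomin, A.~Zelevinsky. Double Bruhat cells and total positivity. \emph{J. Amer. Math. Soc.} 12, 1999.
\bibitem{FT} A.~Frank, \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica} 7, 1987.
\bibitem{Fre} G.~N.~Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.} 16, 1987.
\bibitem{GT01} A.~Garg, R.~Tamassia. On the computational complexity of upward and rectilinear planarity testing. \emph{SIAM J. Comput.} 31, 2001.
\bibitem{GuT} Q.-P.~Gu, H.~Tamaki. Constant-factor approximations of branch-decomposition and largest grid minor of planar graphs in $O(n^{1+\epsilon})$ time. \emph{Theor. Comput. Sci.} 412, 2011.
\bibitem{HKNR} T.~Hagerup, J.~Katajainen, N.~Nishimura, P.~Ragde. Characterizing multiterminal flow networks and computing flows in networks of small treewidth. \emph{J. Comput. Syst. Sci.} 57, 1998.
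\bibitem{HKRS} M.~R.~Henzinger, P.~Klein, S.~Rao, S.~Subramanian. Faster shortest-path algorithms for planar graphs. \emph{J. Comput. Syst. Sci.} 55, 1997.
\bibitem{KT} F.~Kammer, T.~Tholey. Approximate tree decompositions of planar graphs in linear time. \emph{Theor. Comput. Sci.} 645, 2016. arXiv:1104.2275.
\bibitem{KN} H.~Kaplan, Y.~Nussbaum. Min-cost flow duality in planar networks. arXiv:1306.6728, 2013.
\bibitem{LRT} R.~J.~Lipton, D.~J.~Rose, R.~E.~Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.} 16, 1979.
\bibitem{LT} R.~J.~Lipton, R.~E.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36, 1979.
\bibitem{Lus} G.~Lusztig. Total positivity in reductive groups. In \emph{Lie Theory and Geometry}, Birkh\"auser, 1994.
\bibitem{MN} G.~L.~Miller, J.~Naor. Flow in planar graphs with multiple sources and sinks. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{Ort} G.~Ortali. Linear-time FPT rectilinear planarity testing of series-parallel graphs. arXiv:2610.37018, 2026.
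\bibitem{Pos} A.~Postnikov. Total positivity, Grassmannians, and networks. arXiv:math/0609764, 2006.
\bibitem{RN} M.~S.~Rahman, T.~Nishizeki. Bend-minimum orthogonal drawings of plane 3-graphs. \emph{WG}, 2002.
\bibitem{RS} N.~Robertson, P.~D.~Seymour. Graph minors X: Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52, 1991.
\bibitem{Sch} W.~Schnyder. Embedding planar graphs on the grid. \emph{SODA}, 1990.
\bibitem{ST} P.~D.~Seymour, R.~Thomas. Call routing and the ratcatcher. \emph{Combinatorica} 14, 1994.
\bibitem{SW} D.~Speyer, L.~Williams. The tropical totally positive Grassmannian. \emph{J. Algebraic Combin.} 22, 2005.
\bibitem{Tam} R.~Tamassia. On embedding a graph in the grid with the minimum number of bends. \emph{SIAM J. Comput.} 16, 1987.
\end{thebibliography}

\end{document}
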